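# Witten rigidity modulo k from anomaly cancellation modulo a power of k

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Yu proved that certain level-one Witten operators on a ℤ/k Spin^c manifold with a circle action are rigid, or vanish, when an anomaly class cancels exactly. We prove that, apart from a numerical condition at the fixed points, the anomaly need only cancel modulo an explicit divisor M of a power of k. The theorem holds for loop group characters of every level, for every compact connected group with torsion-free fundamental group. It also holds for families and in the K-homology of the orbit space. For families whose finite isotropy orders are prime to k, the modulus M is optimal.

## 1. Introduction

**Conventions.** 𝕋 is the circle, $C_n$ is its subgroup of order $n$, $R(\mathbb T)=\mathbb Z[z^{\pm1}]$, and $u=c_1(z)$. Cohomology is integral, characteristic classes are Borel equivariant, and $K$ means $K^0$ with compact supports. For an abelian group $A$, $A((q))$ denotes the series $\sum_{m\in\mathbb Q}a_mq^m$ with finitely many nonzero terms below any bound. For a real virtual bundle $V$, put
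$$\Theta(V)=\bigotimes_{m\ge1}\Lambda_{-q^m}(V\otimes\mathbb C),\qquad\text{so that}\qquad \Theta(V)^{-1}=\bigotimes_{m\ge1}\operatorname{Sym}_{q^m}(V\otimes\mathbb C).$$

A ℤ/k-manifold $X$ is a compact manifold whose boundary consists of $k$ copies of one closed manifold, possibly empty. Identifying the copies gives a space $\bar X$. All actions and bundles are assumed to descend to $\bar X$.

Suppose $X$ has even dimension and a 𝕋-equivariant Spin^c structure with determinant line $K_X$. The Dirac operator twisted by an equivariant bundle $R$ has a topological index $\operatorname{Ind}(R)\in(\mathbb Z/k)[z^{\pm1}]$. Weight by weight, it equals the Atiyah–Patodi–Singer index mod $k$ [FM]. An index is *rigid* if it is independent of $z$.

### 1.1. Previous results

For closed manifolds, Witten's rigidity conjecture was proved by Taubes [Ta] and Bott–Taubes [BT]. K. Liu [Li] extended it to loop group representations of any level and to nonzero anomaly. Further extensions treat Spin^c manifolds [De], vertex operator algebras [DLM], higher genera [GL], and Chern characters of families [LM]. Rosu [Ro], Ando–Basterra [AB], Ando [An] and Ando–Greenlees [AG] obtained rigidity from Thom classes over ℂ or ℚ. None of these results detects torsion.

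The strongest results I know that do detect torsion are those of Liu–Ma–Zhang [LMZ] for families, and the following theorem.

**Theorem (Liu–Yu [LY, Theorem 4.1]).** *Let $V$ be an equivariant spin bundle of even rank and $W$ an equivariant complex bundle. Suppose that $w_2(W)=w_2(TX)$, that the nonequivariant $c_1(W)$ is divisible by $N$, and that*
$$\tfrac12p_1(V+W-TX)=eu^2\quad\text{in }H^4_{\mathbb T}(\bar X).$$
*Then the index of*
$$(K_WK_X^{-1})^{1/2}\otimes\Theta(TX)^{-1}\otimes R_i(V)\otimes Q_\ell(W)\tag{1}$$
*is rigid if $e=0$ and is zero if $e<0$.*

Here $K_W=\det W$, and $R_i$, $Q_\ell$ are level-one characters recalled in §7. Yu–Liu [YL] treat one further product of such characters, with anomaly $\frac12p_1(V+3W-TX)$. These three papers also give variants that impose exact equalities on the fixed sets of subgroups of 𝕋. I do not consider those variants here.

### 1.2. The main theorem

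Let $G$ be a compact connected Lie group with $\pi_1G$ torsion-free, and let $\Lambda$ be the cocharacter lattice of a maximal torus. Write $t^\omega$ for the character with weight $\omega$. The substitution $t\mapsto tq^\kappa$ sends $t^\omega$ to $q^{\omega(\kappa)}t^\omega$.

A *level* is a Weyl-invariant integral symmetric bilinear form $I$ on $\Lambda$, together with a character $\delta:G\to U(1)$ such that $I(\kappa,\kappa)\equiv\delta(\kappa)\pmod 2$. A *theta series* of this level is an element $\chi\in R(G)((q))$ for which $\vartheta=t^{\delta/2}\chi$ satisfies
$$\vartheta(tq^\kappa)=(-1)^{\delta(\kappa)}q^{-I(\kappa,\kappa)/2}\,t^{-I(\kappa,\cdot)}\,\vartheta(t)\qquad(\kappa\in\Lambda).\tag{2}$$
No convergence or modularity is assumed. For simply connected $G$, the graded character of an irreducible positive energy representation of $LG$ of any level is a theta series with $\delta=0$. Indeed, (2) then expresses invariance under the translations in the affine Weyl group [Ka, Ch. 12].

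The group $H^4(BG)$ is the group of Weyl-invariant integer-valued quadratic forms on $\Lambda$ [He]. Let $P\to\bar X$ be an equivariant principal $G$-bundle whose line bundle associated with $\delta$ is $K_X$. Define the *anomaly* and the *index* by
$$a=\tfrac{I-\delta^2}{2}(P)-\tfrac12p_1(TX-K_X),\qquad \varphi=\operatorname{Ind}\bigl(\Theta(TX)^{-1}\chi(P)\bigr)=\sum\varphi_{m,h}q^mz^h.\tag{3}$$

Let $n_0$ be the least common multiple of the orders of the finite isotropy groups. Choose $d\ge1$ with $\dim X^{\mathbb T}\le 2d+1$. With $v_p$ the $p$-adic valuation, set
$$M=\prod_{p\mid k}p^{\,v_p(kn_0)+\lfloor\log_pd\rfloor}.\tag{4}$$
In particular, $M=k$ if every prime factor of $k$ exceeds $d$ and is prime to $n_0$.

**Theorem A.** *Let $e\in\mathbb Z$, and assume:*

- **(H1)** *$a$ restricts to $eu^2$ at each fixed point.*
- **(H2)** *$a=eu^2+\alpha+Mb$, where $\alpha$ is pulled back from the orbit space and $b$ is any equivariant class.*

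*Then, modulo $k$,*
$$\varphi(zq,q)=q^{-e}z^{-2e}\varphi(z,q).\tag{5}$$
*Consequently:*

1. *If $e=0$, then $\varphi$ is rigid.*
2. *If $e<0$, then $\varphi=0$.*
3. *Suppose $\chi(P)$ is divisible by the Euler class $S^+(V)-S^-(V)$ of an equivariant spin bundle $V$ of even rank. Then $\varphi=0$ whenever $4e<\operatorname{rk}V-\dim X$, even if $e>0$.*

Theorem A contains the Liu–Yu theorem (§7) and improves it in two main ways.

- **Exact cancellation is replaced by a congruence.** The class $a-eu^2$ may be rationally nonzero, even on the fixed set. To my knowledge this is new even for closed manifolds.
- **All levels and all groups as above are allowed.** Such generality was previously available only in characteristic zero.

Theorem B and Corollary C in §2 extend this to families and to the orbit space. Theorem D in §8 proves that $M$ is optimal for families when $\gcd(n_0,k)=1$. I do not know whether the factor coming from $n_0$ is needed in general.

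The substitutions $z\mapsto zq^{c/n}$ and the use of $C_n$-fixed sets come from [Ta, BT, LMZ]. Working with Thom classes follows [Ro, AB], and combining theta functions with connected centralizers follows [An]. The main new step is Lemma 3.

## 2. A general form of the theorem

An *index datum* consists of:

- a compact 𝕋-ENR (equivariant Euclidean neighbourhood retract) $Z$;
- an equivariant Spin^c vector bundle $E\to Z$ of even rank;
- a complex representation $U$ of 𝕋;
- a locally compact space $B$ with trivial action;
- a pointed equivariant map $f:(B\times U)^+\to E^+$ of one-point compactifications.

Let $\tau$ denote K-theory Thom classes, normalized so that a line bundle $L$ has Euler class $1-L^{-1}$. Define
$$\operatorname{Ind}:K_{\mathbb T}(Z)\to K(B)[z^{\pm1}],\qquad f^*(\tau_ER)=\tau_U\operatorname{Ind}(R).$$
The virtual Spin^c bundle $U-E$ plays the role of $TX$, and its determinant line that of $K_X$. Given $P\to Z$ and $\chi$ as above, define $a$, $\varphi$ and $M$ by (3) and (4). Here $d\geq1$ is chosen so that $Z^{\mathbb T}$ has the homotopy type of a complex of dimension at most $2d+1$.

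**Theorem B.** *For every index datum satisfying (H1) and (H2), equation (5) holds with coefficients in $K(B)/k$. So do conclusions 1 and 2 of Theorem A.*

We use three examples. In each, $f$ is the collapse map of an open embedding $E\subset B\times U$. Trivial summands of the tangent bundle do not matter, since they multiply $\varphi$ by a unit of $\mathbb Z[[q]]$.

**ℤ/k-manifolds.** Let $\Sigma$ be the open upper half-plane together with $k$ disjoint open intervals of its boundary. Let $B$ be obtained by identifying these intervals. Then $B^+\simeq S^1\cup_ke^2$, so $K(B)=\mathbb Z/k$. Embed $X$ equivariantly in $\Sigma\times U$, compatibly with collars and boundary identifications. The normal bundle descends to a bundle $E\to Z=\bar X$, and a tubular neighbourhood gives $E\subset B\times U$. The resulting direct image is the topological index of [FM].

**Families.** Let $Z\to B$ be a smooth bundle over a compact manifold, with closed even-dimensional fibres, a fibrewise action, and an equivariant vertical Spin^c structure. Embed it fibrewise in $B\times U$. Then $\operatorname{Ind}$ is the family index [AS].

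**The orbit space.** Let $Z=X$ be closed. Embed the compact ENR $X/\mathbb T$ in an even-dimensional Euclidean space, and let $B$ be an open neighbourhood that retracts onto it. Approximate the orbit map $X\to B$ by a smooth invariant map, and combine it with an equivariant embedding $X\to U$. Under Poincaré duality $K(B)=K_0(B)$, the index is the push-forward of the equivariant K-homology class of the twisted Dirac operator. It lies in the direct summand $K_0(X/\mathbb T)[z^{\pm1}]$.

**Corollary C.** *In the last two examples, let $A=K(B)$ and $A=K_0(X/\mathbb T)$ respectively. Under (H1) and (H2), equation (5) holds in $A/k$. If instead $a-eu^2-\alpha$ is killed by an integer $w\ge1$, with $\alpha$ pulled back from the orbit space, then (5) holds in $A[1/w]$. In particular it holds integrally when $w=1$.*

*Proof.* The first statement is Theorem B. A class killed by $w$ vanishes at fixed points and is divisible by every integer prime to $w$. So Theorem B applies for every $k$ prime to $w$. Since $A$ is finitely generated, an element divisible by all such $k$ vanishes in $A[1/w]$. ∎

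## 3. Tools

We use the following standard facts.

**(F1)** [Se, Prop. 4.1] Let $\mathcal N$ be a locally compact 𝕋-space and $\mathfrak p$ a prime ideal of $R(\mathbb T)$. Put $C=C_m$ if $z$ has finite order $m$ modulo $\mathfrak p$, and $C=\mathbb T$ otherwise. Then restriction $K_{\mathbb T}(\mathcal N)_{\mathfrak p}\to K_{\mathbb T}(\mathcal N^C)_{\mathfrak p}$ is an isomorphism. Hence restriction to $\mathcal N^{\mathbb T}$ is an isomorphism after inverting all $1-z^v$ with $v\ne0$.

**(F2)** [At, §4] Let $H$ be compact and connected, with maximal torus $T$. Let $\pi:\hat{\mathcal N}\to\mathcal N$ be the $H/T$-bundle of an equivariant principal $H$-bundle. The fibrewise Dolbeault index $\pi_!$ is $R(\mathbb T)$-linear, commutes with restriction, and satisfies $\pi_!\pi^*=\mathrm{id}$.

**(F3)** [Bo] In a compact connected group with torsion-free fundamental group, the centralizer of every element is connected. Centralizers of tori are also connected.

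**(F4)** [HY] Equivariant line bundles on a compact 𝕋-ENR are classified by $c_1\in H^2_{\mathbb T}$.

Say that a class in $K_{\mathbb T}(\mathcal N^{\mathbb T})$ *extends mod $k$ to $\mathcal N$* if it is congruent mod $k$ to the restriction of a class in $K_{\mathbb T}(\mathcal N)$.

**Lemma 1.** *In the setting of (F2), let $y\in K_{\mathbb T}(\mathcal N^{\mathbb T})$. If the pullback of $y$ to $\hat{\mathcal N}^{\mathbb T}$ extends mod $k$ to $\hat{\mathcal N}$, then $y$ extends mod $k$ to $\mathcal N$.*

*Proof.* Let $w$ be an extension. The space $\mathcal N'=\pi^{-1}(\mathcal N^{\mathbb T})$ has fixed set $\hat{\mathcal N}^{\mathbb T}$. By (F1), some product $D$ of factors $1-z^v$ satisfies
$$D\,(w|_{\mathcal N'}-\pi^*y)\in kK_{\mathbb T}(\mathcal N').$$
Applying $\pi_!$ shows that $D$ kills $(\pi_!w)|_{\mathcal N^{\mathbb T}}-y$ in $(K(\mathcal N^{\mathbb T})/k)[z^{\pm1}]$. The extreme coefficients of $D$ are $\pm1$, so $D$ acts injectively there. ∎

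We also need a division lemma. For an abelian group $A$ and $\beta\in\mathbb Q$, let $A_\beta$ consist of the series $\sum a_{m,h}q^mz^h$ that have, for every bound, only finitely many nonzero terms with $m+\beta h$ below that bound. It is a module over the ring $\mathbb Z_\beta$, and $A_0=A[z^{\pm1}]((q))$. The substitution $S_\beta:z\mapsto zq^\beta$ maps $A_\beta$ isomorphically onto $A_0$. Call a series *entire* if it lies in every $A_\beta$.

Put
$$\sigma(w)=(w^{1/2}-w^{-1/2})\prod_{m\ge1}(1-q^mw)(1-q^mw^{-1}).$$
Reindexing the product gives
$$\sigma(wq^j)=(-1)^jq^{-j^2/2}w^{-j}\sigma(w)\qquad(j\in\mathbb Z).\tag{6}$$

**Lemma 2.** *Let $v_i$ be finitely many nonzero integers with sum zero, and put $\Delta=\prod_i\sigma(z^{v_i})$. Let $\varphi\in A_0$. Suppose that $g=\Delta\varphi$ is entire, and that for every $\beta=c/n$ in lowest terms, $S_\beta g$ is divisible in $A_0$ by $\prod_{n\mid v_i}(1-z^{v_i})$. Then $\varphi$ is entire.*

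*Proof.* The series $\Delta$ is a product of binomials $1-q^jz^v$ with $j\ge0$ and $v=\pm v_i$. Call $-j/v$ the slope of such a binomial. There is one binomial of slope $\beta=c/n$ for each $i$ with $n\mid v_i$. Let $\Delta_\beta$ be their product. The hypothesis says that $g\in\Delta_\beta A_\beta$. We make two observations.

First, a binomial of slope $\beta$ is a unit in $\mathbb Z_\gamma$ for every $\gamma\neq\beta$, by a geometric series.

Second, suppose $g'\in A_\beta$ and $(1-q^jz^v)g'$ is entire, where the binomial has slope $\beta$. Then $g'$ is entire. To see this, note that $g'$ has finitely many terms on each line $m+\beta h=\text{const}$. Their exponents lie between the two extreme exponents of $(1-q^jz^v)g'$ on that line. If one of them satisfies $m+\gamma h\le C$, so does one of the two extremes. For given $\gamma$ and $C$, this happens on only finitely many lines.

Fix $N>0$ and write $\Delta=\Delta'\Delta''$, where $\Delta'$ collects the finitely many binomials with slope in $[-N,N]$. By the two observations we may divide by these one slope at a time. Thus $g=\Delta'g_N$ with $g_N$ entire.

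Each binomial of $\Delta''$ has $j>N|v|$. So the geometric series expansion of $1/\Delta''$ lies in $\mathbb Z_\beta$ for all $|\beta|\le N$. Since $\Delta'$ acts injectively on $A_0$, we have $\varphi=g_N/\Delta''$, which lies in $A_\beta$ for $|\beta|\le N$. As $N$ is arbitrary, $\varphi$ is entire. ∎

## 4. The Thom class and its flag bundles

We begin the proof of Theorem B. By the Chinese remainder theorem, assume $k=p^s$.

Adding $\bar U\oplus\mathbb C^2$ to both $E$ and $U$ changes neither $a$ nor $\varphi$. So assume that $\operatorname{rk}E=2r\ge4$ and that the nonzero weights $v_i$ of $U$ have sum zero. Put
$$e_U=\tfrac12\sum v_i^2\in\mathbb Z,\qquad \hat e=e+e_U.$$

The bundle $P$ and the Spin^c structure of $E$ define an equivariant principal bundle $\hat P$ with group
$$\Gamma=\{(g,g')\in G\times\mathrm{Spin}^c(2r):\delta(g)\det(g')=1\}.$$
This is an extension of $G$ by $\mathrm{Spin}(2r)$, so it is connected and $\pi_1\Gamma$ is torsion-free. Its maximal torus $T$ has cocharacter lattice
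$$\hat\Lambda=\{(\kappa,\nu)\in\Lambda\times\mathbb Z^r:\textstyle\sum\nu_j\equiv\delta(\kappa)\bmod2\}.$$
Put $\omega_j(\kappa,\nu)=\nu_j$. The quadratic form $Q(\kappa,\nu)=\frac12\bigl(I(\kappa,\kappa)+\sum\nu_j^2\bigr)$ is integer-valued on $\hat\Lambda$. From now on $\kappa$ denotes an element of $\hat\Lambda$, and $\langle\,,\rangle$ is the bilinear form with $\langle\kappa,\kappa\rangle=2Q(\kappa)$.

We have $Q=\frac12(I-\delta^2)+\frac12(\delta^2+\sum\omega_j^2)$, and the second summand represents $\frac12p_1(E+K_X)$. Hence
$$Q(\hat P)=a+e_Uu^2=\hat eu^2+\alpha+Mb.\tag{7}$$
By (H1), $b$ restricts to zero at every fixed point.

Define
$$\Phi=\tau_E\,\Theta(E)\,\chi(P)\in K_{\mathbb T}(E)((q)),\qquad \theta(t)=t^{\delta/2}\chi(t)\prod_{j=1}^r\sigma(t^{\omega_j})\in R(T)((q)).$$
The signs in (2) and (6) cancel, so
$$\theta(tq^\kappa)=q^{-Q(\kappa)}t^{-\langle\kappa,\cdot\rangle}\theta(t)\qquad(\kappa\in\hat\Lambda).\tag{8}$$

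For $J\subset\{1,\dots,r\}$, put $\theta_J=\theta/\prod_{j\in J}(1-t^{-\omega_j})$. Then $\theta_J(tq^\xi)\in R(T)((q))$ for every $\xi\in\hat\Lambda\otimes\mathbb Q$. This is clear for the infinite products. For $\chi$ it holds at lattice points by (2), and hence at all $\xi$ by convexity.

Suppose that after a pullback $\hat P$ is reduced equivariantly to $T$. Write $L^\omega$ for the line bundle of a weight $\omega$, and $[\psi]$ for the result of substituting $L^\omega$ for $t^\omega$ in a series $\psi$. Then $E=\bigoplus_j L^{\omega_j}$. Let $E_J=\bigoplus_{j\in J}L^{\omega_j}$, with complex Thom class $\tau_J$. Multiplicativity of Thom classes gives
$$\Phi|_{E_J}=\tau_J\,[\theta_J].\tag{9}$$

**Flag bundles.** Let $C$ be $C_n$ or 𝕋, and let $Y$ be a component of $Z^C$. The group $C$ acts on the fibres of $\hat P|_Y$ through one conjugacy class of homomorphisms $C\to\Gamma$. Choose a representative $\rho:C\to T$, and put
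$$P_\rho=\{y\in\hat P|_Y: g\cdot y=y\,\rho(g)\text{ for all }g\in C\}.$$
This is an equivariant reduction to the centralizer $H$ of $\rho$, which is connected by (F3).

Thus $\hat Y=P_\rho/T\to Y$ is a bundle as in (F2). The space $\hat Y$ is connected, and $C$ acts trivially on it. Let $x\in H^2_{\mathbb T}(\hat Y;\hat\Lambda)$ be the Chern class of the $T$-bundle $P_\rho\to\hat Y$. The pullback of $Q(\hat P)$ is $Q(x)$.

On a component $F$ of $\hat Y^{\mathbb T}$ we have
$$x|_F=x_F+\mu_Fu,\qquad \mu_F|_C=\rho,\qquad Q(\mu_F)=\hat e,\tag{10}$$
with $x_F\in H^2(F;\hat\Lambda)$ and $\mu_F\in\hat\Lambda$. The last equality is (H1).

**Powers of line bundles.** If $\lambda$ is a nonequivariant line bundle on a union of components of $Z^{\mathbb T}$, then
$$\lambda^{M_1}\equiv1\pmod k\qquad\text{whenever } v_p(M_1)\ge s+\lfloor\log_pd\rfloor.\tag{11}$$
Indeed, $(\lambda-1)^{d+1}=0$, and $v_p\binom{M_1}{j}\ge v_p(M_1)-v_p(j)\ge s$ for $1\le j\le d$.

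## 5. The extension lemma

Let $Y$ be a component of $Z^{C_n}$ containing both fixed and non-fixed points of 𝕋. Then $n\mid n_0$. Form $\hat Y$ using $C=C_n$. It has fixed points, because every circle action on $H/T$ does.

Let $\mu$ be one of the cocharacters $\mu_F$. By (10), for every $F$,
$$\mu_F=\mu+n\kappa_F\qquad\text{with }\kappa_F\in\hat\Lambda.$$
Let $\mathcal L$ be the equivariant line bundle on $\hat Y^{\mathbb T}$ that equals $L^{\langle\kappa_F,\cdot\rangle}$ on $F$.

**Lemma 3.** *Every integer power of $\mathcal L$ extends mod $k$ to $\hat Y$.*

*Proof.* The classes that extend mod $k$ form a subring closed under duality, so it suffices to treat $\mathcal L$. Write $n=n_pn'$, with $n_p$ a power of $p$ and $p\nmid n'$. Then $M_1=M/n_p$ satisfies the condition in (11). Let $\bar{\mathbb T}=\mathbb T/C_n$, and let $\bar u\in H^2(B\bar{\mathbb T})$ be the generator that pulls back to $nu$.

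*Step 1: the class $nb|_Y$ comes from $H^4_{\bar{\mathbb T}}(Y)$.*

Consider the Serre spectral sequence of the fibration of Borel constructions
$$BC_n\to Y_{h\mathbb T}\to Y_{h\bar{\mathbb T}}.$$
Its only terms of total degree four are $H^4_{\bar{\mathbb T}}(Y)$, $H^2_{\bar{\mathbb T}}(Y;\mathbb Z/n)$ and $H^4(BC_n)$. The class $b$ vanishes on the fibre, since it vanishes at a fixed point of $Y$. The middle term is killed by $n$. So $nb$ is the pullback of some $\bar b\in H^4_{\bar{\mathbb T}}(Y)$.

Because $b$ vanishes at every fixed point, the restriction of $\bar b$ to $Y^{\mathbb T}$ has no $\bar u^2$ term. Write it as $\bar b_4+\bar b_2\bar u$ with $\bar b_i\in H^i(Y^{\mathbb T})$.

Put $\bar a=n'\alpha+M_1\bar b$, regarded as a class in $H^4_{\bar{\mathbb T}}(\hat Y)$. By (7), it pulls back to $n'(Q(x)-\hat eu^2)$. On $F$ it has the form $\bar a_4+M_1\bar b_2\bar u$ with $\bar a_4\in H^4(F)$. Therefore
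$$n'\bigl(Q(x_F+\mu_Fu)-\hat eu^2\bigr)=\bar a_4+M_1\bar b_2\,nu.\tag{12}$$

*Step 2: there is an equivariant line bundle $\tilde{\mathcal L}$ on $\hat Y$ whose restriction is congruent to $\mathcal L^{n'}$ mod $k$.*

Twist the 𝕋-action on the $T$-bundle $P_\rho$ by $\mu^{-1}$. The twisted action factors through $\bar{\mathbb T}$. Its Chern class $\bar x\in H^2_{\bar{\mathbb T}}(\hat Y;\hat\Lambda)$ pulls back to $x-\mu u$, and restricts on $F$ to $x_F+\kappa_F\bar u$.

Let $\bar{\mathbb T}\times\mathbb T$ act on $\hat Y$ through its first factor. Its equivariant cohomology is $H^*_{\bar{\mathbb T}}(\hat Y)[u]$. The diagonal copy of 𝕋 is the kernel of a character with Chern class $\varepsilon=\bar u-nu$. By the Gysin sequence, the kernel of
$$H^*_{\bar{\mathbb T}}(\hat Y)[u]\to H^*_{\mathbb T}(\hat Y)$$
is the ideal generated by $\varepsilon$. Hence there is a class $\gamma$ of degree two with
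$$n'\bigl(Q(\bar x+\mu u)-\hat eu^2\bigr)-\bar a=\varepsilon\gamma.$$

On $F$ we have $\bar x+\mu u=x_F+\mu_Fu+\kappa_F\varepsilon$. Expanding $Q$ and using (12) gives
$$\varepsilon\,\gamma|_F=\varepsilon\Bigl(n'\langle\kappa_F,x_F+\mu_Fu\rangle+n'Q(\kappa_F)\varepsilon-M_1\bar b_2\Bigr)$$
in $H^*(F)[\bar u,u]$. The polynomial $\varepsilon$ is monic in $\bar u$, so it can be cancelled even when $H^*(F)$ has torsion.

The image of $\gamma$ in $H^2_{\mathbb T}(\hat Y)$ therefore restricts to $n'c_1(\mathcal L)-M_1\bar b_2$. By (F4) this image is the Chern class of an equivariant line bundle $\tilde{\mathcal L}$. Since $\bar b_2$ is pulled back from $Y^{\mathbb T}$, (11) proves the claim.

*Step 3: for every $m\ge1$, the weights of $\mathcal L$ are constant mod $m$ on each component of $\hat Y^{C_m}$.*

The weight on $F$ is $w_F=\langle\kappa_F,\mu_F\rangle$. Suppose $F$ and $F'$ lie in one component of $\hat Y^{C_m}$, and put $l=\operatorname{lcm}(m,n)$. That component is fixed by $C_l$, so $\mu_{F'}=\mu_F+l\eta$ with $\eta\in\hat\Lambda$. The equality $Q(\mu_{F'})=Q(\mu_F)$ gives $\langle\eta,\mu_F\rangle=-lQ(\eta)$. Thus
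$$w_{F'}=\bigl\langle\kappa_F+\tfrac ln\eta,\ \mu_F+l\eta\bigr\rangle\equiv w_F\pmod l.$$

*Step 4: extracting the $n'$-th root.*

Let $\mathcal K$ be the quotient of $K_{\mathbb T}(\hat Y^{\mathbb T})$ by the classes that extend mod $k$. It is a finitely generated $R(\mathbb T)$-module killed by $p^s$. By Krull's intersection theorem, it suffices to show that the image of $\mathcal L$ lies in $\mathfrak m^j\mathcal K_{\mathfrak m}$ for every $j$ and every maximal ideal $\mathfrak m$ containing $p$.

Let $m$ be the order of $z$ in the finite field $R(\mathbb T)/\mathfrak m$. By Step 3 there is a locally constant integer function $w$ on $\hat Y^{C_m}$ such that all weights of $z^{-w}\mathcal L$ are divisible by $m$. Since $z^m-1\in\mathfrak m$, the element $z^{-w}\mathcal L$ is unipotent in the ring
$$K_{\mathbb T}(\hat Y^{\mathbb T})/(k,\mathfrak m^j).$$
This ring is killed by $p^s$, so the order of the element is a power of $p$.

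Choose $n''$ inverse to $n'$ modulo that order. By Step 2, the line bundle
$$z^w\bigl(z^{-n'w}\tilde{\mathcal L}\bigr)^{n''}$$
on $\hat Y^{C_m}$ restricts to $\mathcal L$ in this ring. By (F1), $K_{\mathbb T}(\hat Y)_{\mathfrak m}\cong K_{\mathbb T}(\hat Y^{C_m})_{\mathfrak m}$. So the image of $\mathcal L$ lies in $\mathfrak m^j\mathcal K_{\mathfrak m}$. ∎

## 6. Proofs of Theorems B and A

Write $E^C$ for the $C$-fixed set of the total space of $E$. Let $\Phi_0$ be the restriction of $\Phi$ to $E^{\mathbb T}$, reduced mod $k$.

**Proposition 4.**

*(a) The series $\Phi_0$ is entire, and $S_1\Phi_0=q^{-\hat e}z^{-2\hat e}\Phi_0$.*

*(b) For $\beta=c/n$, every $q$-coefficient of $S_\beta\Phi_0$ extends mod $k$ to $E^{C_n}$.*

*Proof.* Let $F$ be a fixed component of any of the flag bundles of §4. The fixed part of $E$ over $F$ is $E_{J_F}$, where $J_F=\{j:\omega_j(\mu_F)=0\}$. The line bundle $L^\omega$ has weight $\omega(\mu_F)$ on $F$. So by (9), the pullback of $\Phi_0$ to $E_{J_F}$ is entire, and applying $S_\beta$ to it gives
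$$\tau_{J_F}\bigl[\theta_{J_F}(tq^{\beta\mu_F})\bigr].\tag{13}$$
The factors $1-t^{-\omega_j}$ with $j\in J_F$ are unchanged by the substitution $t\mapsto tq^{\beta\mu_F}$.

(a) Let $Y$ be a component of $Z^{\mathbb T}$ and take $C=\mathbb T$, so that $\hat Y=F$. Pullback is split injective by (F2), so we may compute over $F$. In particular $\Phi_0$ is entire.

By (8) and (13), $S_1$ multiplies $\Phi_0$ by $q^{-\hat e}L^{-\langle\mu_F,\cdot\rangle}$. We have
$$c_1\bigl(L^{\langle\mu_F,\cdot\rangle}\bigr)=\langle\mu_F,x_F\rangle+2\hat eu.$$
The first term is the coefficient of $u$ in $Q(x)$. By (7), it is $M$ times a class pulled back from $H^2(Y)$. So (11) gives $L^{\langle\mu_F,\cdot\rangle}\equiv z^{2\hat e}\pmod k$.

(b) Work over one component $Y$ of $Z^{C_n}$. If $Y$ has no fixed points, there is nothing to prove. If 𝕋 acts trivially on $Y$, use the flag bundle for $C=\mathbb T$, and set $\mu=\mu_F$, $\kappa_F=0$ and $\mathcal L=1$. Otherwise use the notation of §5.

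In both cases the pullback of $E^{C_n}$ to $\hat Y$ is $E_J$, where $J=\{j:n\mid\omega_j(\mu)\}$. This set contains every $J_F$. For $j\in J$, the number $\beta\omega_j(\mu)$ is an integer. So (6) gives
$$\theta(tq^{\beta\mu})=\psi(t)\prod_{j\in J}(1-t^{-\omega_j})\qquad\text{for some }\psi\in R(T)((q)).$$

Now $\beta\mu_F=\beta\mu+c\kappa_F$, and by (10),
$$Q(c\kappa_F)+\langle c\kappa_F,\beta\mu\rangle=Q(\beta\mu_F)-Q(\beta\mu)=0.$$
Thus (8) gives $\theta(tq^{\beta\mu_F})=t^{-c\langle\kappa_F,\cdot\rangle}\theta(tq^{\beta\mu})$. Cancelling the factors with $j\in J_F$ in the integral domain $R(T)((q))$, we obtain
$$\theta_{J_F}(tq^{\beta\mu_F})=t^{-c\langle\kappa_F,\cdot\rangle}\,\psi(t)\prod_{j\in J\setminus J_F}(1-t^{-\omega_j}).$$

Hence, for all $F$ simultaneously, (13) equals $\mathcal L^{-c}$ times the restriction of the single series $\tau_J[\psi]\in K_{\mathbb T}(E_J)((q))$. By Lemma 3, its coefficients extend mod $k$ to $E_J$. Lemma 1, applied to $E_J\to E^{C_n}|_Y$, finishes the proof. ∎

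**Proof of Theorem B.** Put $A=K(B)/k$. By definition, $f^*\Phi=\tau_U\Theta(U)\varphi$. Restrict this identity to the 𝕋-fixed sets. Up to a unit of $\mathbb Z[[q]]$, we obtain
$$(f^{\mathbb T})^*\Phi_0=\tau_{U^{\mathbb T}}\,g,\qquad g=\Delta\varphi,\qquad \Delta=\prod_i\sigma(z^{v_i}).$$
By Proposition 4(a), $g$ is entire and $S_1g=q^{-\hat e}z^{-2\hat e}g$.

Let $\beta=c/n$. Pull back the extensions of Proposition 4(b) along $f^{C_n}$. This shows that the coefficients of $\tau_{U^{\mathbb T}}S_\beta g$ extend mod $k$ to $B\times U^{C_n}$. By the Thom isomorphism, $S_\beta g$ is divisible by the Euler class of $U^{C_n}/U^{\mathbb T}$, which is $\prod_{n\mid v_i}(1-z^{-v_i})$. By Lemma 2, $\varphi$ is entire.

We may therefore write $S_1g=(S_1\Delta)(S_1\varphi)$ in $A_0$. By (6), $S_1\Delta=q^{-e_U}z^{-2e_U}\Delta$. Since $\Delta$ acts injectively on $A_0$, cancelling it gives (5).

Iterating (5) gives
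$$\varphi_{m,h}=\varphi_{m+jh+j^2e,\;h+2je}\qquad(j\in\mathbb Z).\tag{14}$$
If $e<0$, or if $e=0$ and $h\ne0$, the first subscript on the right is unbounded below. In those cases $\varphi_{m,h}=0$. ∎

**Proof of Theorem A.** Apply Theorem B to the first example of §2. Only conclusion 3 remains, and we may assume $e\ge0$.

Let 𝕋 act on $S^{4e+1}\subset\mathbb C^{2e+1}$ by scalars. The space $\bar X\times_{\mathbb T}S^{4e+1}$ has dimension $\dim X+4e<\operatorname{rk}V$. So the bundle induced by $V$ has a nowhere zero section, and its Euler class vanishes. By naturality, each $q$-coefficient of $\varphi$ vanishes in
$$K_{\mathbb T}(B\times S^{4e+1})=(\mathbb Z/k)[z^{\pm1}]/(z-1)^{2e+1}.$$

Suppose $\varphi\ne0$. By (14) with $j=\pm1$, its lowest nonzero $q$-coefficient involves only $z^h$ with $|h|\le e$. Such a nonzero Laurent polynomial cannot be divisible by $(z-1)^{2e+1}$. This is a contradiction. ∎

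The bound in conclusion 3 is sharp. Take $X$ to be a point and $V=\mathbb C^{2e}$ with the scalar action. The series $R_2(V)$ below then has index $\sigma(z)^{2e}\ne0$.

## 7. The Liu–Yu operators

Let $t_j^{\pm1}$ be the torus weights of $V\otimes\mathbb C$. The characters $R_1(V),\dots,R_4(V)$ are, respectively, the products over $j$ of
$$(t_j^{1/2}+t_j^{-1/2})\prod_{m\geq1}(1+q^mt_j^{\pm1}),\qquad \sigma(t_j),\qquad \prod_{m\geq1}(1-q^{m-1/2}t_j^{\pm1}),\qquad \prod_{m\geq1}(1+q^{m-1/2}t_j^{\pm1}),$$
where both signs occur in each product. Under $t_j\mapsto qt_j$, each expression is multiplied by $\pm q^{-1/2}t_j^{-1}$. Cocharacters $\kappa^V$ of a spin group have even coordinate sum, so these signs cancel.

Let $w_j$ be the torus weights of $W$. The series $Q_\ell(W)$ are defined over $\mathbb Z[\zeta]/(\zeta^N-1)$ by
$$\sum_{\ell=0}^{N-1}\zeta^\ell Q_\ell(W)=\prod_j\Bigl(\prod_{m\ge0}(1-q^m\zeta^{-1}w_j^{-1})\prod_{m\ge1}(1-q^m\zeta w_j)\Bigr).\tag{15}$$
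By (6), a cocharacter $\kappa^W$ multiplies $K_W^{1/2}$ times this series by
$$(-\zeta^{-1})^{\sum\kappa^W_j}\,q^{-|\kappa^W|^2/2}\,w^{-\kappa^W}.$$

Choose an $N$-th root of $K_W$ and replace 𝕋 by its $N$-fold cover, which acts on this root. This replaces $e$ by $N^2e$ and does not affect rigidity or vanishing. The bundles $V$, $W$, $K_W^{1/N}$ and $(K_WK_X^{-1})^{1/2}$ now define an equivariant principal bundle with group
$$G=\{(g_1,g_2,\lambda_1,\lambda_2)\in\mathrm{Spin}(\operatorname{rk}V)\times U(\operatorname{rk}W)\times U(1)^2:\det g_2=\lambda_1^N\}.$$
Omit $g_1$ if $V=0$, and omit $g_2,\lambda_1$ if $W=0$. This group is an extension of a torus by a simply connected group. So it is connected, with torsion-free fundamental group.

Take
$$\delta=\lambda_2^{-2}\det g_2,\qquad I(\kappa,\kappa)=|\kappa^V|^2+|\kappa^W|^2,\qquad \chi=\lambda_2R_iQ_\ell.$$
Every cocharacter of $G$ has $N\mid\sum\kappa_j^W$, so the formulas above give (2). The anomaly is $\frac12p_1(V+W-TX)$.

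Thus [LY, Theorem 4.1] follows from the case $\alpha=b=0$ of Theorem A. Its conclusions remain true under (H1) and (H2), with $Nn_0$ in place of $n_0$ in (4).

## 8. Sharpness

**Theorem D.** *Let $k\ge2$ and $d\ge1$.*

*(a) Let $M'>0$ be an integer not divisible by $\prod_{p\mid k}p^{v_p(k)+\lfloor\log_pd\rfloor}$. Then Theorem B is false with $M'$ in place of $M$, even for the operators (1) on a smooth family with $\gcd(n_0,k)=1$.*

*(b) There is a four-dimensional ℤ/k-manifold carrying a non-rigid operator (1) which satisfies all the Liu–Yu hypotheses with $e=0$, except that the anomaly is $k$-torsion instead of zero.*

*Proof.* Let 𝕋 rotate $\mathbb{CP}^1$ with tangent weights $(1,-1)$ at the two fixed points. Let $L=\mathcal O(1)$ have weights $(1,0)$, and put $l=c_1(L)$. Then $l^2=lu$ and $T\mathbb{CP}^1=z^{-1}L^2$.

Let $y$ be a line bundle on a space $S$ with trivial action, and put $\eta=c_1(y)$. On the family $\mathbb{CP}^1\times S\to S$, with its complex Spin^c structure, take
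$$V=0,\qquad W=Ly\oplus zL^{-1}\oplus y^{-1}.$$
Then $K_W=z$ is nonequivariantly trivial, and $(K_WK_X^{-1})^{1/2}=zL^{-1}$. Computing in the torsion-free universal case $S=\mathbb{CP}^\infty$, we find
$$a=\tfrac12\bigl((l+\eta)^2+(u-l)^2+\eta^2-(2l-u)^2\bigr)=l\eta+\eta^2.\tag{16}$$

Choose $N\ge6$ prime to $k$. After passing to the cover of §7 we have $n_0=N$. We keep $z$ for the character of the original circle.

In (15), the powers of $\zeta$ range from $-3$ to $0$ in the coefficient of $q^0$, and from $-4$ to $1$ in the coefficient of $q^1$. Hence $Q_1(W)=-qW+O(q^2)$. The Dolbeault indices of $1$, $L^{-1}$ and $L^{-2}$ are $1$, $0$ and $-z^{-1}$. So for $i=3$ and $\ell=1$, the coefficient of $q$ in the index of (1) is
$$-\operatorname{Ind}\bigl(zy+z^2L^{-2}+zL^{-1}y^{-1}\bigr)=z(1-y).\tag{17}$$

(a) Take $S=\mathbb{CP}^d$ and $y=\mathcal O(M')$. By (16), conditions (H1) and (H2) hold with $e=0$ and modulus $M'$. By (17), rigidity mod $k$ requires
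$$(1+\xi)^{M'}=1\quad\text{in }(\mathbb Z/k)[\xi]/\xi^{d+1}.$$
For $0\le j\le v_p(M')$ we have $v_p\binom{M'}{p^j}=v_p(M')-j$. Taking $j=\min(v_p(M'),\lfloor\log_pd\rfloor)$ shows that rigidity forces $v_p(M')\ge v_p(k)+\lfloor\log_pd\rfloor$ for every $p\mid k$. This contradicts the choice of $M'$.

(b) Let $S$ be a sphere with $k$ open discs removed, regarded as a ℤ/k-surface. Then $H^2(\bar S)=\mathbb Z/k$. The Euler class of $TS$ is $2-k=2$ in this group, so $S$ has a ℤ/k spin structure.

Let $y$ be the pullback of $\mathcal O(1)$ under the collapse $\bar S\to S^2$ onto an interior disc, and put $X=\mathbb{CP}^1\times S$. The anomaly is $l\eta$, which is killed by $k$. Up to sign, $1-y$ is the Bott class of the disc, so its index on $S$ is $\pm1\in\mathbb Z/k$. By (17), the coefficient of $q$ in the index on $X$ is $\pm z$, which is not rigid. ∎

In the family of part (a), if $M'$ is a positive multiple of $M$, the index is rigid mod $k$ by Theorem B but is not rigid rationally. So the congruence theorem covers indices to which no integral or rational rigidity theorem applies.
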